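# Two-term tilting complexes and simple-minded systems of arbitrary self-injective algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** A tilting complex over a self-injective algebra determines a simple-minded system in the stable module category. Chan proved that over a self-injective Nakayama algebra every simple-minded system comes from a two-term tilting complex, and he determined when this gives a bijection. We settle both questions for all self-injective algebras over an algebraically closed field. The map is surjective exactly for Nakayama algebras and twisted trivial extensions of hereditary algebras, and surjectivity can be tested on a single simple-minded system. It is bijective only for the algebras found by Chan. We also describe every fibre of the map for every self-injective algebra.

## 1. Introduction

Throughout, $k$ is an algebraically closed field and $A\neq k$ is a basic, connected, finite-dimensional self-injective $k$-algebra. Modules are finite-dimensional right modules. We write $D$ for the $k$-dual, $\nu$ for the Nakayama functor and $\Omega$ for the syzygy. Let $A_n^\ell$ be the self-injective Nakayama algebra with $n$ simple modules and Loewy length $\ell+1$.

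Let $\mathsf{sms}(A)$ be the set of simple-minded systems (sms) of $A$. Let $\mathsf{2tilt}(A)$ be the set of isomorphism classes of basic tilting complexes concentrated in degrees $-1$ and $0$; in particular $A$ and $A[1]$ are different elements.

A tilting complex $T$ induces a stable equivalence from $\operatorname{End}(T)$ to $A$. The images of the simple $\operatorname{End}(T)$-modules form an sms $\mathfrak F(T)$. We study the map
$$\mathfrak F:\mathsf{2tilt}(A)\longrightarrow\mathsf{sms}(A).$$

### Previous results

* Chan, Koenig and Liu [CKL] proved that if $A$ is representation-finite, then every sms comes from a tilting complex of some length.
* Chan [Ch, Theorem 1.1] proved that $\mathfrak F$ is surjective for $A=A_n^\ell$, and that it is then bijective if and only if $\ell\nmid n$. He noted that surjectivity fails for some other representation-finite algebras. His theorem also records compatibility with mutation, which is inherited from general results [CKL, Du] and is not discussed here. The sms of $A_n^\ell$ were later constructed explicitly in [GLYZ].
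* Let $Q$ be an acyclic quiver. The sms of the $(-1)$-cluster category of $Q$, which is the stable category of the trivial extension of $kQ$, correspond to the simple-minded collections in a fundamental domain of $D^b(kQ)$. This is due to Iyama and Jin [IJ] for Dynkin quivers, following [BLR], and to Coelho Simões, Pauksztello and Ploog [CSPP] in general.

To my knowledge, neither the algebras for which $\mathfrak F$ is surjective or bijective nor the fibres of $\mathfrak F$ have been determined before.

### New results

Let $H=kQ$, where $Q$ is a finite acyclic quiver that need not be connected, and let $\sigma$ be an algebra automorphism of $H$. Write ${}_\sigma DH$ for the bimodule $DH$ with left action twisted by $\sigma$. We call $H\ltimes{}_\sigma DH$ a *twisted trivial extension of a hereditary algebra*. Such algebras occur in finite, tame and wild representation type.

**Theorem A.**

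1. The following are equivalent.
   * (a) $\mathfrak F$ is surjective.
   * (b) The sms $\{\operatorname{rad}P : P\text{ indecomposable projective}\}$ lies in the image of $\mathfrak F$.
   * (c) $A$ is a Nakayama algebra or a twisted trivial extension of a hereditary algebra.
2. $\mathfrak F$ is bijective if and only if $A\cong A_n^\ell$ with $\ell\nmid n$.
3. If $A=A_n^\ell$ with $\ell\mid n$, then every fibre of $\mathfrak F$ has exactly $\ell+1$ elements.

The proof rests on a description of all the fibres. Let $\mathcal S$ be an sms, let $\mathcal X\subseteq\mathcal S$, and put
$$\mathcal Y=\{\Omega Z: Z\in\mathcal S\setminus\mathcal X\}.$$
Call $\mathcal X$ **admissible** if $\nu\mathcal X=\mathcal X$ and no nonzero homomorphism
$$X\to X',\qquad Y\to Y',\qquad X\to Y\qquad (X,X'\in\mathcal X,\ Y,Y'\in\mathcal Y)$$
factors through a projective module.

**Theorem B.** For every $A$ and every $\mathcal S\in\mathsf{sms}(A)$, the fibre $\mathfrak F^{-1}(\mathcal S)$ is in bijection with the set of admissible subsets of $\mathcal S$. The complex corresponding to $\mathcal X$ is the one whose simple-minded collection is $\mathcal X\sqcup\mathcal Y[1]$.

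The idea of lifting a stable object $Z$ to $\Omega^rZ[r]$ comes from the method of Okuyama and Rickard [Ri3]. In that method one has to check that the lifts generate the derived category. The main point of Theorem B is that generation is automatic for two-term lifts.

The implication (c)⇒(a) is Chan's theorem for Nakayama algebras. For $\sigma=\mathrm{id}$ it should be regarded as essentially known from [IJ, CSPP]. The new statements are Theorem B, the twisted case of (c)⇒(a), the converse (b)⇒(c), the fact that bijectivity forces $A$ to be Nakayama, and part (3). Our proofs do not use [Ch], [IJ] or [CSPP]. In §7 we also deduce that three terms suffice for every algebra derived equivalent to one in (c).

## 2. Preliminaries

Let $\mathfrak r$ be the radical of $A$. Let $P_i=e_iA$ be the indecomposable projectives, $S_i$ their tops, and $\mathcal S_A$ the set of all $S_i$. No $S_i$ is projective. Define a permutation $\pi$ by $\nu P_i\cong P_{\pi i}$. Then $\nu S_i\cong S_{\pi i}$ and $\operatorname{soc}P_{\pi i}\cong S_i$. We write $\hom$ for $\dim_k\operatorname{Hom}$.

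By [Ri1] there is a triangle functor $q:D^b(A)\to\underline{\operatorname{mod}}\,A$ which is the canonical functor on modules and whose kernel consists of the perfect complexes. For modules $M,N$ and $m\geq1$ it induces isomorphisms $\operatorname{Ext}^m(M,N)\cong\underline{\operatorname{Hom}}(M,\Omega^{-m}N)$. We use the standard dualities
$$\underline{\operatorname{Hom}}(M,N)\cong D\underline{\operatorname{Hom}}(N,\nu\Omega M)\qquad(M,N\text{ modules}),\tag{2.1}$$
$$\operatorname{Hom}(C,U)\cong D\operatorname{Hom}(U,\nu C)\qquad(C\text{ perfect},\ U\in D^b(A)).\tag{2.2}$$
A nonzero map from an indecomposable non-projective module to a simple module is stably nonzero, since otherwise it would lift to a surjection onto the projective cover.

### Simple-minded systems

An *sms* [KL, Du] is a set $\mathcal S$ of isomorphism classes of indecomposable non-projective modules such that:

* $\dim\underline{\operatorname{Hom}}(Z,Z')=\delta_{Z,Z'}$ for $Z,Z'\in\mathcal S$;
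* every object $M$ of the stable category is an iterated extension of finitely many members of $\mathcal S$.

Let $\operatorname{len}M$ be the least number of factors needed. Every stably nonzero $M$ receives a stably nonzero map from a member of $\mathcal S$, since otherwise $\underline{\operatorname{Hom}}(M,M)=0$. The set $\mathcal S$ is finite: each member has a stably nonzero map to some $S_i$, so it occurs among the factors of any fixed filtration of $S_i$.

Part (i) of the next lemma is the dual of [Du, Lemma 2.6], and part (ii) is a theorem of Jin [Jin]. We include the short proofs.

**Lemma 2.1.** Let $\mathcal S$ be an sms.

(i) If $Z\in\mathcal S$ and $f:Z\to M$ is stably nonzero, then $\operatorname{len}(\operatorname{cone}f)<\operatorname{len}M$.

(ii) $\nu\mathcal S=\mathcal S$.

*Proof.* We work in the stable category.

(i) Use induction on $\operatorname{len}M$. Take a triangle $M'\to M\to Z'\to$ with $Z'\in\mathcal S$ and $\operatorname{len}M'=\operatorname{len}M-1$. If the composite $Z\to Z'$ is nonzero, it is invertible and $\operatorname{cone}f\cong M'$. Otherwise $f$ factors through a nonzero $f':Z\to M'$. By the octahedral axiom $\operatorname{cone}f$ is then an extension of $Z'$ by $\operatorname{cone}f'$, and induction applies.

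(ii) Let $Z\in\mathcal S$. Choose a nonzero $f:Z'\to\nu Z$ with $Z'\in\mathcal S$, and form a triangle
$$\Omega Z'\xrightarrow{-\Omega f}\nu\Omega Z\to N\to Z'\xrightarrow{f}\nu Z .$$
Let $U\in\mathcal S$. The map $\underline{\operatorname{Hom}}(U,f)$ is injective by orthogonality. By (2.1), $\underline{\operatorname{Hom}}(U,\nu\Omega Z)$ has dimension $\delta_{U,Z}$. Nondegeneracy of the pairing in (2.1) gives $g:Z\to\Omega Z'$ with $(\Omega f)g\ne0$, so $\underline{\operatorname{Hom}}(U,\Omega f)$ is surjective. Hence $\underline{\operatorname{Hom}}(\mathcal S,N)=0$. Thus $N=0$ and $\nu Z\cong Z'$. ∎

### Simple-minded collections

A finite set $\mathcal L\subset D^b(A)$ is a *simple-minded collection* if it generates $D^b(A)$ as a thick subcategory and, for $L,L'\in\mathcal L$,
$$\hom(L,L')=\delta_{L,L'},\qquad \operatorname{Hom}(L,L'[m])=0\quad(m<0).\tag{2.3}$$
We use three known results.

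* Basic silting complexes $T$ correspond bijectively to simple-minded collections $\mathcal L_T$. Here $\mathcal L_T$ consists of the simple objects of the heart $\{M:\operatorname{Hom}(T,M[m])=0\text{ for }m\neq0\}$ [KY, Theorem 6.1].
* $T$ is concentrated in degrees $-1,0$ if and only if $\mathcal L_T\subseteq\operatorname{mod}A\cup(\operatorname{mod}A)[1]$ [BY, §4].
* A basic silting complex $T$ is tilting if and only if $\nu T\cong T$, and then $\operatorname{End}(T)$ is self-injective ([Al], [Ai, Theorem A.4]).

Clearly $\mathcal L_{\nu T}=\nu\mathcal L_T$. If $T$ is tilting, then $\mathcal L_T$ is the image of the set of simple $\operatorname{End}(T)$-modules under the derived equivalence. This gives the following.

**Proposition 2.2.** The map $T\mapsto\mathcal L_T$ is a bijection from $\mathsf{2tilt}(A)$ to the set of $\nu$-stable simple-minded collections contained in $\operatorname{mod}A\cup(\operatorname{mod}A)[1]$. The functor $q$ maps $\mathcal L_T$ bijectively onto $\mathfrak F(T)$.

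## 3. The fibres: proof of Theorem B

Call a set of modules a *semibrick* if $\hom(M,M')=\delta_{M,M'}$ for all its members $M,M'$.

Let $\mathcal X$ be a $\nu$-stable subset of an sms $\mathcal S$. Then $\mathcal Y$ is $\nu$-stable by Lemma 2.1(ii). For $X\in\mathcal X$ and $Z\in\mathcal S\setminus\mathcal X$, (2.1) gives $\underline{\operatorname{Hom}}(X,\Omega Z)\cong D\underline{\operatorname{Hom}}(Z,\nu X)=0$. Hence $\mathcal X$ is admissible if and only if
$$\mathcal X\text{ and }\mathcal Y\text{ are semibricks, and }\operatorname{Hom}(\mathcal X,\mathcal Y)=0.\tag{3.1}$$

**Lemma 3.1.** Let $\mathcal X\subseteq\mathcal S$ be admissible.

(i) A member of $\mathcal X$ and a member of $\mathcal S\setminus\mathcal X$ have no common simple quotient.

(ii) If a module $M$ satisfies $\operatorname{Hom}(\mathcal X,M)=0=\operatorname{Hom}(M,\mathcal Y)$, then $M=0$.

(iii) If $Y\in\mathcal Y$ and $U$ is a module with $\operatorname{Hom}(\mathcal X,U)=0$, then every nonzero map $Y\to U$ is injective.

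*Proof.* By (2.1), a simple quotient of $Z\in\mathcal S\setminus\mathcal X$ embeds in $\nu\Omega Z\in\mathcal Y$. Since $\operatorname{Hom}(\mathcal X,\mathcal Y)=0$, this proves (i).

(ii) We have $\underline{\operatorname{Hom}}(\mathcal X,M)=0$. For $Z\in\mathcal S\setminus\mathcal X$ we also have $\underline{\operatorname{Hom}}(Z,M)\cong D\underline{\operatorname{Hom}}(M,\nu\Omega Z)=0$. So $M$ is projective.

Suppose that $P_i$ is a summand of $M$. The module $S_i$ is a quotient of some $Z\in\mathcal S$. If $Z\in\mathcal X$, then $\nu^{-1}Z\in\mathcal X$ maps onto $\nu^{-1}S_i=\operatorname{soc}P_i$. If $Z\notin\mathcal X$, then $S_i$ embeds in a member of $\mathcal Y$, so $\operatorname{Hom}(P_i,\mathcal Y)\ne0$. Both cases contradict the hypothesis.

(iii) By (ii), the image of the map has a nonzero map to some $Y'\in\mathcal Y$. The composite $Y\to Y'$ is nonzero, hence invertible. ∎

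**Proposition 3.2.** If $\mathcal X$ is admissible, then $\mathcal L=\mathcal X\sqcup\mathcal Y[1]$ is a simple-minded collection.

*Proof.* For $X\in\mathcal X$ and $Y\in\mathcal Y$ we have $\operatorname{Hom}(X,Y[1])\cong\underline{\operatorname{Hom}}(X,\Omega^{-1}Y)=0$. Together with (3.1), this gives (2.3). It remains to prove generation.

Let $\mathcal H$ be the class of all $M\in D^b(A)$ with cohomology only in degrees $-1$ and $0$ such that
$$\operatorname{Hom}(\mathcal X,H^{-1}M)=0=\operatorname{Hom}(H^0M,\mathcal Y).$$
This class is $\nu$-stable. Note that if $M$ has no cohomology below degree $-1$, then $\operatorname{Hom}(X,M[-1])=\operatorname{Hom}(X,H^{-1}M)$ for every module $X$.

*Step 1. Let $M\in\mathcal H$ with $qM\ne0$. Then there are $L\in\mathcal L$ and $f:L\to M$ with $qf\neq0$.*

Since $q\mathcal L=\mathcal S$, there is a nonzero $g:qL\to qM$ for some $L\in\mathcal L$. We lift $g$. Put $U=H^{-1}M$ and $V=H^0M$, and consider the triangle
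$$U[1]\to M\to V\to U[2].$$

Suppose $L=X\in\mathcal X$. The functor $q$ is bijective on $\operatorname{Hom}(X,U[1])$ and on $\operatorname{Hom}(X,U[2])$, and surjective on $\operatorname{Hom}(X,V)$. By the four lemma it is surjective on $\operatorname{Hom}(X,M)$, so $g$ lifts.

Suppose $L=Y[1]$ with $Y\in\mathcal Y$. Then $\underline{\operatorname{Hom}}(\Omega^{-1}Y,V)\cong D\underline{\operatorname{Hom}}(V,\nu Y)=0$, so $g$ factors through $q(U[1])$. Thus $g$ lifts to a composite $Y[1]\xrightarrow{u[1]}U[1]\to M$, where $u:Y\to U$ is a nonzero module map.

*Step 2. The cone $N$ of this map $f$ lies in $\mathcal H$.*

The map $H^{-1}(f)$ is injective. This is trivial for $L\in\mathcal X$, and it follows from Lemma 3.1(iii) for $L=Y[1]$. So $N$ has cohomology only in degrees $-1$ and $0$. The module $H^0N$ is a quotient of $V$, so $\operatorname{Hom}(H^0N,\mathcal Y)=0$. For $X\in\mathcal X$ there is an exact sequence
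$$0=\operatorname{Hom}(X,M[-1])\to\operatorname{Hom}(X,N[-1])\to\operatorname{Hom}(X,L)\xrightarrow{f_*}\operatorname{Hom}(X,M).$$
The space $\operatorname{Hom}(X,L)$ is zero or spanned by the identity, so $f_*$ is injective. Hence $\operatorname{Hom}(X,H^{-1}N)=0$.

*Step 3. Every indecomposable non-perfect $M\in\mathcal H$ lies in the extension closure $\langle\mathcal L\rangle$ of $\mathcal L$.*

By Lemma 2.1(i), passing from $M$ to $N$ lowers $\operatorname{len}(qM)$. Repeating Steps 1 and 2 and using the octahedral axiom, we obtain a triangle
$$M'\to M\to C\to M'[1]$$
with $M'\in\langle\mathcal L\rangle$, $C\in\mathcal H$ and $qC=0$. So $C$ is perfect. For $L\in\mathcal L$, (2.2) gives
$$\operatorname{Hom}(C,L[1])\cong D\operatorname{Hom}(L[1],\nu C).$$
This vanishes for $L\in\mathcal X$ because $\nu C\in\mathcal H$, and for $L\in\mathcal Y[1]$ for degree reasons. Hence $\operatorname{Hom}(C,M'[1])=0$ and $M\cong M'\oplus C$. Since $M$ is indecomposable and not perfect, $C=0$.

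*Step 4.* Let $S$ be a simple module. If $\operatorname{Hom}(S,\mathcal Y)=0$, then $S\in\mathcal H$. Otherwise $S$ embeds in a member of $\mathcal Y$, so $\operatorname{Hom}(\mathcal X,S)=0$ and $S[1]\in\mathcal H$. By Step 3, $S$ or $S[1]$ lies in $\langle\mathcal L\rangle$. Thus $\mathcal L$ generates $D^b(A)$. ∎

*Proof of Theorem B.* Let $T\in\mathfrak F^{-1}(\mathcal S)$ and write $\mathcal L_T=\mathcal X\sqcup\mathcal Y[1]$, where $\mathcal X$ and $\mathcal Y$ are sets of modules. By Proposition 2.2, both are $\nu$-stable sets of indecomposable non-projective modules, and $\mathcal S=\mathcal X\sqcup\Omega^{-1}\mathcal Y$. Conditions (2.3) imply (3.1), so $\mathcal X$ is admissible. Moreover $\mathcal X$ determines $\mathcal Y$, and hence $T$.

Conversely, by Propositions 3.2 and 2.2, every admissible subset of $\mathcal S$ arises in this way. ∎

## 4. Nakayama algebras

**Proposition 4.1.** An sms $\mathcal S$ of $A_n^\ell$ has exactly one admissible subset if $\ell\nmid n$, and exactly $\ell+1$ if $\ell\mid n$.

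*Proof.* Index the simples by $\mathbb Z/n$. For integers $a,b$ with $0<b-a\le\ell+1$, let $[a,b)$ be the uniserial module with composition factors $S_a,\dots,S_{b-1}$, read from the top. The pair $(a,b)$ is determined up to simultaneous translation by multiples of $n$. We have
$$P_a=[a,a+\ell+1),\qquad \Omega[a,b)=[b,a+\ell+1),\qquad \nu[a,b)=[a-\ell,b-\ell).$$
So the $\nu$-orbit of a module consists of its translates by multiples of $e=\gcd(n,\ell)$.

Whenever $c\le a<d\le b$, there is a standard map $[a,b)\twoheadrightarrow[a,d)\hookrightarrow[c,d)$. As $(c,d)$ runs over the representatives of the target, these maps form a basis of the Hom space. Apply this also to the projective cover of the target. It follows that the maps factoring through a projective are spanned by the standard maps with $c+\ell<b$.

Thus, for non-projective indecomposables $M=[a,b)$ and $N$, some nonzero map $M\to N$ factors through a projective if and only if $N$ has a representative $[c,d)$ with
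$$a<d\quad\text{and}\quad c+\ell<b.\tag{4.1}$$
The other inequalities $c\le a$ and $d\le b$ follow from (4.1), since both lengths are at most $\ell$.

*Existence.* If (4.1) holds, the lengths of $M$ and $N$ add up to at least $\ell+2$. Let $\mathcal X$ consist of the members of $\mathcal S$ of length at most $(\ell+1)/2$. This set is $\nu$-stable, and the members of $\mathcal Y$ have length less than $(\ell+1)/2$. So $\mathcal X$ is admissible.

*The case $\ell\nmid n$.* Here $2e\le\ell$. If $b-a>e$, the standard map $[a,b)\to[a-e,b-e)$ is nonzero and not invertible. So every member of a $\nu$-stable semibrick has length at most $e$. The lengths of $Z$ and $\Omega Z$ add up to $\ell+1>2e$. By (3.1), an admissible subset must therefore consist of exactly the members of $\mathcal S$ of length at most $e$.

*The case $\ell\mid n$.* We use a version of the chord model that goes back to Riedtmann's Brauer relations (see [Jin]). By the existence part and Theorem B, $\mathcal S$ comes from a tilting complex, so $|\mathcal S|=n$. Each $\nu$-orbit has $n/\ell$ elements, so $\mathcal S$ consists of $\ell$ orbits.

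To the orbit of a non-projective $Z=[a,b)$ attach the open arc $\alpha(Z)=(a,b-\frac12)$ of the circle $\mathbb R/\ell\mathbb Z$, and the chord joining its endpoints.

The chords of distinct orbits in $\mathcal S$ are disjoint. Indeed, suppose the chords of $[a,b)$ and $[c,d)$ cross or share an endpoint. After translating by multiples of $\ell$ and possibly interchanging the two modules, we have $c\le a<d\le b\le c+\ell$. The standard map is then stably nonzero, a contradiction. So the chords cut the disc into $\ell+1$ regions. These are the vertices of the dual tree, which has one edge for each chord.

A $\nu$-stable subset $\mathcal X$ amounts to a choice, for each chord, of one of the two open arcs that it bounds. We choose $\beta(Z)=\alpha(Z)$ if $Z\in\mathcal X$, and let $\beta(Z)$ be the opposite arc otherwise. In the second case $\alpha(\Omega Z)=\beta(Z)+\frac12$.

We claim that $\mathcal X$ is admissible if and only if no two chosen arcs cover the circle. Condition (4.1) holds for some module in the orbit of $N$ exactly when $\alpha(M)$ and $\alpha(N)$ cover the circle. This deals with maps within $\mathcal X$ and maps within $\mathcal Y$. Now let $X=[a,b)\in\mathcal X$ and $Z\in\mathcal S\setminus\mathcal X$.

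* Condition (4.1) holds for $X$ and some module in the orbit of $\Omega Z$ exactly when some $[c,d)$ in the orbit of $Z$ has $a\le c$ and $d<b$.
* The arcs $\beta(X)$ and $\beta(Z)$ cover the circle exactly when some such $[c,d)$ has $a<c$ and $d<b$.

These conditions agree because distinct chords share no endpoint. This proves the claim.

Orient each edge of the dual tree away from its chosen arc. Two chosen arcs cover the circle exactly when the two edges point away from each other. If this never happens, every vertex has out-degree at most one. Since there are $\ell$ edges and $\ell+1$ vertices, there is then a unique sink, and every edge points towards it. Conversely, orienting all edges towards any one vertex gives an orientation with the required property. So there are exactly $\ell+1$ admissible subsets. ∎

## 5. Twisted trivial extensions

**Proposition 5.1.** Let $A=H\ltimes W$, where $H$ is hereditary and $W={}_\sigma DH$. For every sms $\mathcal S$, the subset $\mathcal X=\{Z\in\mathcal S:ZW=0\}$ is admissible.

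*Proof.* The linear form $\lambda(h,\phi)=\phi(1)$ is a Frobenius form on $A$. The ideal $W$ equals both its left and its right orthogonal for the pairing $(a,b)\mapsto\lambda(ab)$. So the Nakayama automorphism preserves $W$, and $\mathcal X$ is $\nu$-stable.

We next show that if $Z$ is indecomposable and $ZW\ne0$, then $(\Omega Z)W=0$. This type of statement goes back to Tachikawa [Ta].

As a right $H$-module, $ZW$ is a quotient of a sum of copies of the injective module $W$. It is therefore injective, since $H$ is hereditary. So over $H$ we can write
$$Z=P\oplus N\oplus ZW,$$
where $P$ is projective and $N$ has no nonzero projective summand. The right $H$-module $DW$ is projective and $H$ is hereditary, so
$$D(N\otimes_HW)\cong\operatorname{Hom}_H(N,DW)=0.$$
Thus $NW=0$ and $ZW=PW$. It follows that $Z=N\oplus(P\oplus PW)$ as $A$-modules, and so $N=0$. The multiplication map
$$P\otimes_HA=P\oplus(P\otimes_HW)\longrightarrow Z$$
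is then a surjection from a projective $A$-module. Its kernel lies in $P\otimes_HW$, so $(\Omega Z)W=0$.

Hence $W$ annihilates all members of $\mathcal X\cup\mathcal Y$. Consider a composite $M\to A^r\to M'$ with $MW=0=M'W$. Since $W$ is a faithful left $H$-module, $\{a\in A:aW=0\}=W$. So the first map has image in $A^rW$, and the second map sends $A^rW$ into $M'W=0$. The composite is zero, and $\mathcal X$ is admissible. ∎

## 6. The converse

The radicals $\Omega S_i=\operatorname{rad}P_i$ form an sms $\Omega\mathcal S_A$, because $\Omega$ is the inverse suspension of the stable category.

**Proposition 6.1.** Suppose that $\mathcal X=\{\Omega S_j:j\in J\}$ is an admissible subset of $\Omega\mathcal S_A$.

(i) If $J=\emptyset$, then $A$ is a Nakayama algebra.

(ii) If $J\neq\emptyset$, then $A$ is a twisted trivial extension of a hereditary algebra.

*Proof.* We have $\pi J=J$ and $\mathcal Y=\{\Omega^2S_i:i\notin J\}$. Let $m_{ij}=\hom(\Omega S_i,S_j)$. This is the number of arrows $i\to j$ in the quiver $Q_A$ of $A$, with paths composed from left to right. The minimal projective presentation of $S_i$ gives an exact sequence
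$$0\to\Omega^2S_i\to P_i'\to P_i\to S_i\to0,\qquad P'_i=\bigoplus_jP_j^{m_{ij}}.\tag{6.1}$$
Since $A$ is self-injective, $P_i$ and $P'_i$ are the injective hulls of $\Omega S_i$ and $\Omega^2S_i$ respectively. Hence
$$\hom(S_j,\Omega S_i)=\delta_{i,\pi j},\qquad\hom(S_j,\Omega^2S_i)=m_{i,\pi j}.\tag{6.2}$$

(i) If $J=\emptyset$, Lemma 3.1(iii) shows that every nonzero map out of $\Omega^2S_i$ is injective. So each $\Omega^2S_i$ is simple. By (6.2), exactly one arrow starts at each vertex. The indecomposable projectives, which are also the indecomposable injectives, are therefore uniserial. So $A$ is Nakayama.

(ii) Let $Q$ be the quiver obtained from $Q_A$ by deleting all arrows that start in $J$. We shall show that $Q$ is acyclic and that $A$ is a twisted trivial extension of $kQ$.

Let $B$ be the adjacency matrix of $Q$. Thus $B_{ij}=m_{ij}$ for $i\notin J$, and $B_{ij}=0$ for $i\in J$. Put $E=I-B$. Let $C$ be the Cartan matrix, whose $i$-th row is the dimension vector $\underline{\dim}\,P_i$. Let $\Pi$ be the permutation matrix with $\Pi_{ij}=\delta_{i,\pi j}$.

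*Step 1. We prove the identity*
$$ECE^{\mathsf T}=E^{\mathsf T}+E\Pi.\tag{6.3}$$

Put $R=EC-I$. By (6.1), the $i$-th row of $R$ is $\underline{\dim}\,\Omega S_i$ for $i\in J$, and $-\underline{\dim}\,\Omega^2S_i$ for $i\notin J$. For a module $N$, let $\chi_j(N)$ be the $j$-th entry of $(\underline{\dim}\,N)E^{\mathsf T}$. Then
$$\chi_j(N)=\hom(P_j,N)=\hom(N,P_{\pi j})\qquad(j\in J),$$
$$\chi_j(N)=\hom(P_j,N)-\hom(P'_j,N)=\hom(S_j,N)-\hom(N,\Omega^2S_{\pi j})\qquad(j\notin J).$$
To see the last equality, note that the map $\operatorname{Hom}(P_j,N)\to\operatorname{Hom}(P'_j,N)$ has kernel $\operatorname{Hom}(S_j,N)$. Its dual $\operatorname{Hom}(N,\nu P'_j)\to\operatorname{Hom}(N,\nu P_j)$ has kernel $\operatorname{Hom}(N,\nu\Omega^2S_j)$.

We now compute $(RE^{\mathsf T})_{ij}$ from (3.1) and (6.2).

* Let $i,j\in J$. No map $\Omega S_i\to P_{\pi j}$ is surjective, so the entry is $\hom(\Omega S_i,\Omega S_{\pi j})=\delta_{i,\pi j}$.
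* Let $i\in J$ and $j\notin J$. The entry is $\hom(S_j,\Omega S_i)-\hom(\Omega S_i,\Omega^2S_{\pi j})=\delta_{i,\pi j}$.
* Let $i\notin J$ and $j\in J$. Every map $P_j\to\Omega^2S_i$ vanishes on $\Omega S_j$, so the entry is $-\hom(S_j,\Omega^2S_i)=-m_{i,\pi j}$. Here $\delta_{i,\pi j}=0$.
* Let $i,j\notin J$. The entry is $\hom(\Omega^2S_i,\Omega^2S_{\pi j})-\hom(S_j,\Omega^2S_i)=\delta_{i,\pi j}-m_{i,\pi j}$.

In every case the entry equals $E_{i,\pi j}$. Thus $RE^{\mathsf T}=E\Pi$, which is (6.3).

*Step 2. The quiver $Q$ is acyclic.*

Suppose not. Then the spectral radius $\rho$ of $B$ is at least $1$. By the Perron–Frobenius theorem for nonnegative matrices, there is a nonzero row vector $w\geq0$ with $wB=\rho w$. Multiplying (6.3) by $w$ on the left and by $w^{\mathsf T}$ on the right gives
$$(1-\rho)^2\,wCw^{\mathsf T}=(1-\rho)\,(ww^{\mathsf T}+w\Pi w^{\mathsf T}).$$
If $\rho>1$, the left side is nonnegative and the right side is negative. So $\rho=1$, that is, $wE=0$. Multiplying (6.3) by $w$ on the left now gives $wE^{\mathsf T}=0$. Therefore
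$$wB=w=wB^{\mathsf T}.$$

Let $V$ be the support of $w$. These two equations show that $V$ is closed under successors and predecessors in $Q$. They also show that each $v\in V$ is both the source and the target of some arrow of $Q$.

Since $v$ is the source of an arrow of $Q$, we have $v\notin J$. Since $v$ is the target of an arrow of $Q$, the module $S_v$ is a quotient of $\Omega S_i$ for some $i\notin J$. By Lemma 3.1(i), no arrow of $Q_A$ goes from $J$ to $v$. So no deleted arrow meets $V$, and $V$ is a nonempty union of connected components of $Q_A$ that is disjoint from $J$. This is impossible, because $Q_A$ is connected and $J\ne\emptyset$.

*Step 3. We have $\dim A=2\dim H$, where $H=kQ$.*

By Step 2, $B$ is nilpotent, and $E^{-1}=I+B+B^2+\cdots$ counts the paths in $Q$. Identity (6.3) becomes
$$C=E^{-1}+\Pi(E^{-1})^{\mathsf T}.\tag{6.4}$$
Summing all entries proves the assertion.

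*Step 4. We identify $A$.*

Put $e_J=\sum_{j\in J}e_j$, and let $W$ be the two-sided ideal $Ae_J\mathfrak r$. Let $i,j\in J$ and $a\in e_i\mathfrak re_j$. Left multiplication by $a$ maps $P_j$ into $\Omega S_i$. Its restriction $\Omega S_j\to\Omega S_i$ factors through $P_j$, so it is zero by admissibility. Hence $e_J\mathfrak re_J\mathfrak r=0$, and so $W^2=0$.

Choose a presentation $kQ_A\twoheadrightarrow A$ and restrict it to the subalgebra $H$. The deleted arrows map into $W$, so the composite $H\to A\to A/W$ is surjective. By Step 3, $\dim W\ge\frac12\dim A$.

On the other hand, $A$ is basic and self-injective, so it has a Frobenius form $\lambda$. Since $W^2=0$, the ideal $W$ is totally isotropic for the nondegenerate pairing $(a,b)\mapsto\lambda(ab)$. Thus $\dim W\le\frac12\dim A$.

So equality holds. It follows that $H\to A/W$ is an isomorphism, that $A=H\ltimes W$, and that $W$ equals its left and its right orthogonal.

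The map $W\to DH$, $x\mapsto\lambda(x\,\cdot\,)|_H$, is therefore an isomorphism of right $H$-modules. Under this isomorphism, the left action of $H$ on $W$ defines an algebra homomorphism
$$\sigma:H\to\operatorname{End}_H(DH_H)\cong H,$$
where the last isomorphism comes from the usual left action on $DH$. If $h\in H$ and $hW=0$, then $h$ lies in the left orthogonal of $W$, so $h\in H\cap W=0$. Thus $\sigma$ is injective, hence an automorphism, and $W\cong{}_\sigma DH$ as bimodules. ∎

## 7. Proof of Theorem A, and consequences

**Lemma 7.1.** Suppose that $J\neq\emptyset$, that $\pi J=J$, and that $\{\Omega S_j:j\in J\}$ is a semibrick. Then $\mathfrak F$ is not injective.

*Proof.* For $j\in J$, the socle of $\Omega S_j$ is $S_{\pi^{-1}j}$, and $\pi^{-1}j\in J$. So $\{S_i:i\notin J\}$ satisfies (3.1) and is an admissible subset of $\mathcal S_A$. The whole set $\mathcal S_A$ is also admissible. By Theorem B, the fibre over $\mathcal S_A$ has at least two elements. ∎

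*Proof of Theorem A.* We use Theorem B throughout.

(1) The implication (a)⇒(b) is trivial. Proposition 6.1 gives (b)⇒(c). Propositions 4.1 and 5.1 give (c)⇒(a).

(2) Suppose that $\mathfrak F$ is bijective. Then $\Omega\mathcal S_A$ has an admissible subset $\{\Omega S_j:j\in J\}$. By (3.1) and Lemma 7.1, $J=\emptyset$. By Proposition 6.1(i), $A\cong A_n^\ell$ for some $n$ and $\ell$. By Proposition 4.1, the map $\mathfrak F$ for $A_n^\ell$ is bijective if and only if $\ell\nmid n$.

(3) This is the second case of Proposition 4.1. ∎

**Example 7.2.** Let $A$ be a Brauer tree algebra with exceptional multiplicity $m>1$. If every edge meets the exceptional vertex, then $A=A_n^{nm}$ and $\mathfrak F$ is bijective. In every other case $\mathfrak F$ is neither injective nor surjective.

Indeed, $\pi$ is the identity. An edge $j$ not meeting the exceptional vertex has $C_{jj}=2$. Then $\hom(\Omega S_j,\Omega S_j)=\hom(\Omega S_j,P_j)=1$, and Lemma 7.1 shows that $\mathfrak F$ is not injective. Moreover $A$ is not Nakayama, so surjectivity would imply (6.4), and hence $C_{ii}=2$ for all $i$. But an edge at the exceptional vertex has $C_{ii}=m+1$.

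Finally, one more term is enough in the whole derived equivalence class of any algebra in (c).

**Corollary 7.3.** Suppose that $A$ is stably equivalent of Morita type to a basic connected self-injective algebra $A_0$ satisfying (c). This holds in particular if $A$ and $A_0$ are derived equivalent. Then every sms of $A$ equals $\mathfrak F(T)$ for a tilting complex $T$ concentrated in degrees $-1,0,1$. Unless $A$ itself satisfies (c), no fixed pair of consecutive degrees suffices.

*Proof.* Standard derived equivalences of self-injective algebras induce stable equivalences of Morita type [Ri2]. By Theorem A, the image of $\mathcal S_A$ in $\underline{\operatorname{mod}}\,A_0$ is $\mathfrak F(U)$ for some $U\in\mathsf{2tilt}(A_0)$. So there is a stable equivalence of Morita type between $A$ and $\operatorname{End}(U)$ which sends simples to simples. By Linckelmann's theorem [Li], connected non-simple self-injective algebras related in this way are Morita equivalent. Hence there is a derived equivalence $G:D^b(A_0)\to D^b(A)$ with $GU\cong A$.

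Let $\overline G$ be the induced stable equivalence. By Theorem A, every sms of $A$ has the form $\overline G\,\mathfrak F(V)=\mathfrak F(GV)$ with $V\in\mathsf{2tilt}(A_0)$. Since $U$ and $V$ are both two-term complexes,
$$H^r(GV)\cong\operatorname{Hom}(U,V[r])=0\qquad(|r|\ge2).$$
Projective $A$-modules are injective, so the terms of the perfect complex $GV$ outside degrees $-1,0,1$ can be removed by splitting off contractible summands.

The last assertion follows from Theorem A, because $\mathfrak F(T[1])=\Omega^{-1}\mathfrak F(T)$ and $\Omega$ permutes $\mathsf{sms}(A)$. ∎

The corollary applies, for example, to every Brauer tree algebra, since each is derived equivalent to a Nakayama algebra [Ri1].
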